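# Phase Structure of Reissner–Nordström Black Holes in Higher Dimensions: An Exact Criterion in Rainbow Gravity Background With Generalized Uncertainty Principle

Claude

*Autonomous unpublished manuscript*

**Abstract**

In this paper, we determine the phase structure of a $d$-dimensional Reissner–Nordström black hole of fixed charge in a cavity, when its temperature is corrected by rainbow gravity and the generalized uncertainty principle (GUP). For a general correction factor, we prove that the local heat capacity changes sign at most twice, for every charge and cavity radius, if and only if two explicit differential inequalities hold. We verify them for all parameter values of the model of Haldar and Biswas and of three variants of its GUP. Each model has one critical cavity radius, which we give in closed parametric form. There is no transition in a smaller cavity and exactly one first order transition in a larger one. We also show that this behaviour is not universal. When the probe energy is solved from a dispersion relation of order $n$, a triple point exists if and only if $d\ge6$ and $n>n_*(d)$, where $3(d-2)\le n_*<2(d-2)+2\sqrt{(d-1)(d-5)}$.

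Keywords: rainbow gravity; generalized uncertainty principle; local heat capacity; critical point; triple point.

PACS NO: 04.60.-m, 04.70.Dy

## 1 Introduction

Several approaches to quantum gravity suggest that the relation between energy and momentum is deformed near the Planck energy $E_p$ [1]. Rainbow gravity [2] describes this by a metric which depends on the probe energy $E$ through two functions $f$ and $g$. A common choice for a massless probe is

$$E^2f^2=p^2g^2,\qquad f=1,\qquad g=\sqrt{1-\eta\,(E/E_p)^n},\qquad n>0,\ \eta\ge0. \tag{1}$$

Both this deformation [3] and the GUP [4] modify the Hawking temperature and may leave a remnant.

Without such corrections, the heat capacity of a charged black hole has one pole, the Davies point [5]. A canonical ensemble is obtained by enclosing the hole in a cavity [6, 7]. Carlip and Vaidya [8] and Lundgren [9] found there a line of first order transitions ending at a critical point. This was extended to black branes in [10], and Fernandes and Lemos [11] treated the Reissner–Nordström case in every dimension. Classifications by topology and by the extrema of the temperature are discussed in [12, 13]. Recently, Borsboom et al. [14] found a triple point in a six-dimensional cavity, at fixed potential and with a negative cosmological constant.

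Neutral rainbow black holes in a cavity were studied by Gim and Kim [15], by Feng and Yang [16] and, with the GUP, by Mandal, Bhattacharyya and Gangopadhyay [17]. Haldar and Biswas [18] combined charge, higher dimensions and both corrections. From plots at selected parameter values, they concluded that a local observer sees two phase transitions, meaning two poles of the heat capacity. Their analysis does not decide whether this count always holds, or whether the poles are reached in equilibrium.

We answer both questions. We also find the necessary and sufficient condition on a general correction for the count never to exceed two. To our knowledge this criterion, the phase diagram of the corrected charged black hole for all parameters, and the threshold for triple points are new. The uncorrected results of [8–11] are the simplest special case.

In section 2, we treat a general correction at the horizon. Section 3 applies this to the GUP. Section 4 contains the phase transitions, and section 5 concludes. Two elementary estimates are given in the Appendix. We use Planck units and write $k=d-3\ge1$.

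## 2 Thermodynamics of Reissner–Nordström Black Holes With a Rainbow Corrected Temperature

The metric is

$$ds^2=-\frac{N}{f^2}dt^2+\frac{dr^2}{g^2N}+\frac{r^2}{g^2}d\Omega_{d-2}^2,\qquad N(r)=1-\frac{m}{r^k}+\frac{q^2}{r^{2k}}. \tag{2}$$

The mass is $M=(d-2)Bm/16\pi$, where $B$ is the area of the unit $(d-2)$-sphere. The charge parameter $q>0$ is held fixed. In terms of the outer horizon radius, $m=r_h^k+q^2r_h^{-k}$.

We put $x=\ln r_h$ and denote $d/dx$ by a prime. All the corrected temperatures that we consider have the form

$$T_G=\frac{k}{4\pi r_h}(1-z)\,h(x),\qquad z=\frac{q^2}{r_h^{2k}},\qquad\text{and we define}\quad c=1-\frac{h'}{h}. \tag{3}$$

Rainbow gravity alone gives $h=g$. Two prescriptions for $E$ are in use.

- **Prescription I** [3, 18] sets $E=1/r_h$. Then $h=\sqrt{1-(r_0/r_h)^n}$ with $r_0=\eta^{1/n}/E_p$.
- **Prescription II** [15, 17] sets $p=1/r_h$ and solves (1) for $E$. A constant factor in $p$ would only rescale $\eta$.

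We call $h$ *regular* if it has the following properties, which hold for both prescriptions.

- It is positive and real analytic for $x>x_0$, where $x_0\ge-\infty$.
- As $x\to\infty$, we have $h\to1$, $c\to1$ and $c'\to0$.
- If $x_0$ is finite, then just above $x_0$ we have $c<0$, and $1/h$ is integrable there.

From now on $h$ is any regular factor. The physical range is $r_h>r_{rem}=\max(e^{x_0},q^{1/k})$.

The first law gives the entropy $S=(d-2)Bs/4$, where $s'=e^{(k+1)x}/h$ and $s=0$ at $r_{rem}$. We introduce

$$\theta=\frac{dm}{ds}=4\pi T_G,\qquad \mu=\frac{2kz}{1-z},\qquad\text{so that}\quad \frac{\theta'}{\theta}=\mu-c .$$

The heat capacity is

$$C_G=\frac{dM}{dT_G}=\frac{(d-2)B}{4}\,\frac{r_h^{k+1}}{h\,(\mu-c)}. \tag{4}$$

The quantity $\mu-c$ is positive near $r_{rem}$ and tends to $-1$ at infinity.

The behaviour in a cavity will be governed by $K=d^2m/ds^2$. We have

$$K=kh^2e^{-(k+2)x}(1-z)(\mu-c)=k\,(q^2A_1-A_0), \tag{5}$$

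where $A_0=h^2c\,e^{-(k+2)x}$ and $A_1=h^2(2k+c)e^{-(3k+2)x}$. On the set $c>0$ we define

$$\nu=\frac{c(k+2c)-c'}{3(k+c)}. \tag{6}$$

Using $h'=(1-c)h$, we find

$$A_0'=-3h^2e^{-(k+2)x}(k+c)\,\nu,\qquad A_1'=-3h^2e^{-(3k+2)x}(k+c)(\nu+2k).$$

Hence

$$K'=3kh^2e^{-(k+2)x}(1-z)(k+c)\,(\nu-\mu). \tag{7}$$

The functions $c$ and $\nu$ do not depend on the charge, which enters the signs of $K$ and $K'$ only through $\mu$. To compare them with $\mu$, we define for a positive function $w(x)$

$$\mathcal Dw=w'+w(2k+w),\qquad Z_w=\frac{e^{2kx}w}{2k+w},\qquad\text{so that}\quad Z_w'=\frac{2k\,e^{2kx}\,\mathcal Dw}{(2k+w)^2}. \tag{8}$$

Since $Z_\mu=q^2$, the difference $w-\mu$ has the sign of $Z_w-q^2$. Since $\mathcal D\mu=0$, we have $(w-\mu)'=\mathcal Dw$ wherever $w=\mu$. Equation (6) can also be written as

$$c-\nu=\frac{\mathcal Dc}{3(k+c)}. \tag{9}$$

Our criterion consists of two inequalities:

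$$\textbf{(C1)}\ \ \mathcal Dc\ge0\ \text{ wherever } c>0;\qquad\quad \textbf{(C2)}\ \ \mathcal D\nu\ge0\ \text{ wherever } c>0 \text{ and }\nu>0 .$$

**Result 1.** *If (C1) holds, then for each $q$ the heat capacity $C_G$ has exactly one pole $x_D$. It is positive below $x_D$ and negative above. If (C2) also holds, then $K'$ has exactly one zero $x_*$ in $x>x_D$, where it passes from negative to positive.*

*Proof.* By (C1), $Z_c$ does not decrease where $c>0$, so $c$ cannot return to zero. The set $c>0$ is therefore a half-line. On it $Z_c$ is analytic and unbounded, hence strictly increasing. So $\mu-c$ vanishes exactly once.

We have $\nu\to(k+2)/(3k+3)>0$ at infinity. The same argument then shows that $\{c>0,\ \nu>0\}$ is a half-line on which $Z_\nu$ increases strictly. Thus on $x>x_D$ the difference $\nu-\mu$ has at most one zero, and it is positive for large $x$. It is negative somewhere, because $K$ vanishes at $x_D$ and is negative beyond. Equation (7) completes the proof. ∎

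## 3 Thermodynamics Under the Joint Effects of Rainbow Gravity and Generalized Uncertainty Principle

We put $\ell=\alpha l_p$, where $\alpha\ge0$ is the GUP parameter and $l_p$ is the Planck length. Reference [18] starts from

$$\Delta x\,\Delta p\ge1-\epsilon\,\ell\,\Delta p+\ell^2\Delta p^2,\qquad \epsilon=1. \tag{10}$$

It then passes to $\epsilon=0$, takes $\Delta x=2r_h$, multiplies the temperature by $h_G=1/(\Delta x\,\Delta p)$ and truncates a series. We treat the following four factors, with $y=\ell\Delta p$.

- **(a)** The truncated factor of [18], $h_G=(1+\ell^2/2r_h^2)^{-1}$.
- **(b)** The untruncated quadratic GUP, $h_G=(1+y^2)^{-1}$, with $2r_h=\ell(y^{-1}+y)$ and $0<y<1$.
- **(c)** The untruncated GUP with its linear term, $h_G=(1-y+y^2)^{-1}$, with $2r_h=\ell(y^{-1}-1+y)$ and $0<y<1$.
- **(d)** The factor $h_G=1+\ell^2/2r_h^2$, which raises the temperature as in the leading correction of [4].

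**Result 2.** *Let $h=h_G\sqrt{1-(r_0/r_h)^n}$, with $h_G$ any of (a)–(d). For all $d\ge4$, $n>0$, $\eta\ge0$ and $\alpha\ge0$, the factor $h$ is regular, and (C1) and (C2) hold with strict inequality.*

*Proof.* Regularity follows from the explicit forms. At a finite endpoint $c\to-\infty$, and $h$ vanishes at worst like a square root. Differentiating (6) gives

$$3(k+c)\,\mathcal D\nu=c'\,(k+4c-3\nu)-c''+\big[c(k+2c)-c'\big](2k+\nu). \tag{11}$$

The square bracket is positive exactly when $\nu>0$.

Consider a point where $c>0$, $c'\ge0$ and $c''\le0$. There $\mathcal Dc>0$, so $\nu<c$ by (9). If $\nu>0$, the first two terms of (11) are non-negative and the third is positive. So both inequalities hold strictly at such a point.

Now write $c=1-u_R-u_G$, where $u_R$ and $u_G$ are the logarithmic derivatives of the two factors of $h$. For the rainbow factor,

$$u_R=\frac{n/2}{(r_h/r_0)^n-1}\ge0,\qquad u_R'=-u_R(n+2u_R),\qquad u_R''=u_R(n+2u_R)(n+4u_R). \tag{12}$$

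For (a) we have $u_G=v$, where

$$v=\frac{2\ell^2}{2r_h^2+\ell^2},\qquad v'=-v(2-v),\qquad v''=2v(2-v)(1-v). \tag{13}$$

Where $c>0$ we have $v<1$, and so $c'\ge0$ and $c''\le0$. This settles (a). The other three cases are completed in Appendix A. ∎

In each of these models, $C_G$ therefore has exactly one pole, however large $\eta$ and $d$ may be.

By (4), $C_G$ has no zero inside the physical range, and it tends to zero at $r_{rem}$. There is thus a single remnant, which for model (a) lies at $r_{rem}=\max(r_0,q^{1/k})$. The second remnant mass reported in [18] is the value of $r_h^k+q^2r_h^{-k}$ at $r_h^2=-\ell^2$, so it does not describe a black hole.

## 4 Phase Transitions in a Cavity Under the Effects of Rainbow Gravity and Generalized Uncertainty Principle

### 4.1 Local quantities

We place the wall at a radius $R>r_h$. With $m_R=R^k+q^2R^{-k}$ and $\xi=(r_h/R)^k$,

$$N(R)=\frac{m_R-m}{R^k}=(1-\xi)(1-\xi z).$$

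The local temperature and the Brown–York energy [19] are

$$T_{local}=\frac{T_G}{\sqrt{N(R)}},\qquad U_{local}=\frac{(d-2)BR^k}{8\pi}\Big(1-\sqrt{N(R)}\Big). \tag{14}$$

They obey $dU_{local}=T_{local}\,dS$ at fixed $q$ and $R$. The local heat capacity is $C_{local}=dU_{local}/dT_{local}=S'/L$, where

$$L=\frac{T_{local}'}{T_{local}}=\mu-c+\frac{m'}{2(m_R-m)}=\mu-c+\frac k2\left[\frac{\xi}{1-\xi}-\frac{\xi z}{1-\xi z}\right]. \tag{15}$$

We have $L>0$ wherever $\mu\ge c$, and $L\to+\infty$ at the wall. Where $\mu<c$,

$$L=\frac{(c-\mu)(\Psi-m_R)}{m_R-m},\qquad \Psi=m+\frac{m'}{2(c-\mu)}=m-\frac{\theta^2}{2K}. \tag{16}$$

The function $\Psi$ does not depend on $R$. Since $\Psi>m$, every solution of $\Psi=m_R$ lies inside the cavity. Using $dm/ds=\theta$ and $d\theta/ds=K$, we obtain

$$\Psi'=\frac{\theta^2}{2K^2}\,K' . \tag{17}$$

So the critical points in a cavity are the inflection points of $T_G(S)$ on the branch where $C_G<0$.

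At wall temperature $T$, the equilibrium state minimizes $F=U_{local}-TS$. Equivalently, it maximizes

$$G(s)=\sqrt{m_R-m(s)}+\omega s,\qquad \omega=2\pi TR^{-k/2}, \tag{18}$$

over $0\le s\le s_R$, where $s_R$ corresponds to $r_h=R$. Note that $dG/ds=2\pi R^{-k/2}(T-T_{local})$.

### 4.2 The number of sign changes of the local heat capacity

**Result 3.** *For a regular $h$, $C_{local}$ changes sign at most twice for every $q$ and $R$ if and only if (C1) and (C2) hold. Otherwise it changes sign at least four times for some $q$ and $R$.*

*Proof.* Suppose that both conditions hold. Then $\Psi\to+\infty$ at both ends of $(x_D,\infty)$. By (17) and Result 1, $\Psi$ decreases strictly up to $x_*$ and increases strictly afterwards. By (16), $L$ changes sign at most twice.

Suppose that (C1) fails at $x_b$, and choose $q^2=Z_c(x_b)$. Then $\mu-c$ passes from negative to positive at $x_b$, so it takes the signs $+,-,+,-$ at four successive points. For large $R$, $L$ has the same signs at these points, and it is positive again near the wall.

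Suppose that (C1) holds and (C2) fails at $x_b$. The zeros of $\mathcal Dc$ are isolated, so we may move $x_b$ slightly to have $\nu<c$ there. Choose $q^2=Z_\nu(x_b)$. Then $\mu=\nu<c$ at $x_b$, so $x_b>x_D$, and $(\nu-\mu)'=\mathcal D\nu<0$. Thus $\Psi$ has a strict local maximum at $x_b$. If $m_R$ is slightly below this maximum, $\Psi-m_R$ takes the signs $+,-,+,-,+$. ∎

Reference [18] omits the factor $1-\xi z$ from $N(R)$, which removes the last term of (15). The bound of two holds for that expression too. In model (a), $L$ is then strictly convex on the half-line $c>0$, because $\mu$, $\xi/(1-\xi)$ and $-c$ are convex there. It is positive elsewhere.

### 4.3 The phase diagram

Assume (C1) and (C2). Evaluating (16) at $x_*$, where $\mu=\nu$, gives

$$q^2=\frac{r_*^{2k}\,\nu}{2k+\nu},\qquad \Psi_*=\frac{r_*^k}{2k+\nu}\left[2k+2\nu+\frac{k^2}{c-\nu}\right],\qquad R_c^k=\frac{\Psi_*+\sqrt{\Psi_*^2-4q^2}}{2}. \tag{19}$$

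Here $c$ and $\nu$ are taken at $r_*=e^{x_*}$, and $R_c$ is defined by $m_{R_c}=\Psi_*$. The temperature at this point is $T_c=R_c^{k/2}\sqrt{-2K(x_*)}/4\pi$.

As a check, take $h=1$ and $d=4$. Then $\nu=1/2$, and (19) gives $r_*/R_c=5-2\sqrt5$ and $q/R_c=\sqrt5-2$, the known values [8, 9].

**Result 4.** *Assume (C1) and (C2), and fix $q>0$.*

1. *For $R<R_c$, $C_{local}$ is finite and positive, and the equilibrium entropy is continuous in $T$.*
2. *For $R=R_c$, $C_{local}$ has one pole, at $r_*$. If $\mathcal D\nu(x_*)>0$, as in all the models of Result 2, then $C_{local}\propto|T-T_c|^{-2/3}$ near it.*
3. *For $R>R_c$, $C_{local}$ has exactly two poles, and there is exactly one first order transition. The equilibrium state jumps over both poles. The transition temperature decreases strictly with $R$.*
4. *$R_c$ increases strictly with $q$. In the models of Result 2 it also increases strictly with $\eta$, and in (a) and (b) with $\alpha$.*

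*Proof.* The numbers of poles follow from (16), since $\Psi_*$ is the minimum of $\Psi$ and $m_R$ increases with $R$. For $R<R_c$, $G$ is strictly concave, which proves the first statement.

If $\mathcal D\nu(x_*)>0$, then $\Psi''(x_*)>0$. At $R=R_c$, the function $L$ then has a double zero. So $T_{local}-T_c\propto(x-x_*)^3$ and $C_{local}\propto(x-x_*)^{-2}$, which proves the second statement.

For $R>R_c$, let $s_-<s_+$ be the poles. They lie on either side of $s_*=s(x_*)$. The function $G$ is strictly concave on $[0,s_-]$ and on $[s_+,s_R]$, and strictly convex in between. So no global maximum lies in $[s_-,s_+]$, and each outer interval has a unique maximizer. Subtract the maximum on the first interval from the maximum on the second. This difference increases strictly with $\omega$, is negative at $\omega=0$ and is positive for large $\omega$. It vanishes exactly once, and this is the transition.

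To follow the transition in $R$, put $X=R^k$ and $P=X^2-mX+q^2$. Then $R^{k/2}G=\sqrt P+2\pi Ts$, and

$$\frac{\partial^2\sqrt P}{\partial m\,\partial X}=\frac{mX-2q^2}{4P^{3/2}}>0,$$

because $m\ge2q$ and $X>q$. Let $\hat s>s_*$ be the large black hole at a transition point. For every $s\le s_*$, the quantity $R^{k/2}[G(\hat s)-G(s)]$ is non-negative there, and it increases strictly with both $R$ and $T$. In a larger cavity, at the same or a higher temperature, no state with $s\le s_*$ can therefore be a maximizer. This proves the third statement.

Finally, $R>R_c$ holds exactly when $L<0$ somewhere. From (15),

$$\frac{\partial L}{\partial z}=\frac{2k}{(1-z)^2}-\frac{k\xi}{2(1-\xi z)^2}>0 .$$

So $L$ increases strictly with $q$. It also increases with $\eta$, and with $\alpha$ in (a) and (b), because these parameters lower $c$. Start at a critical point, where $L=0$, and reduce one of the parameters. The point remains in the physical range and $L$ becomes negative there. The critical radius has therefore decreased. ∎

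In (b) and (c), $T_G$ need not vanish at $r_{rem}$. The small phase may then be the remnant $s=0$ itself, a case which the proof includes.

### 4.4 Triple points

Four poles do not by themselves imply a triple point, since the middle branch may be only metastable. The next result concerns global minima. Its proof uses Gibbs' convex envelope construction, applied with parabolas in place of straight lines.

**Result 5.** *Let $h$ be regular and let (C2) fail at $x_b$. Suppose that $A_0(x_a)>\sup_{x\ge x_b}A_0$ for some $x_a<x_b$. Then for some $q$, $R$ and $T$, the free energy has at least three distinct global minima.*

*Proof. Step 1: choice of the charge.* The function $K$ is positive near $r_{rem}$, negative for large $x$, and tends to zero. It therefore has a negative minimum. For $q$ near any given value, the minimizers stay in a compact part of the physical range.

Suppose that the minimizer were unique for every $q$. It would then be continuous in $q$. By (5), $K\ge-kA_0$ where $c>0$ and $K>0$ elsewhere, while $K(x_a)\to-kA_0(x_a)$ as $q\to0$. So the minimizer lies below $x_b$ for small $q$. It lies above $x_b$ when $q>e^{kx_b}$. Hence it equals $x_b$ for some $q$. But $K'(x_b)=0$ forces $\mu=\nu$, and then $K''(x_b)$ has the sign of $\mathcal D\nu<0$. This is a contradiction.

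We may therefore fix $q$ so that $K$ attains its minimum $-\lambda_0$ at two points $s_1<s_2$.

*Step 2: a line with three contacts.* For $\lambda>0$, put $\phi_\lambda(s)=m(s)+\lambda s^2/2$ on $s\ge0$. Call $s$ a contact point if $\phi_\lambda$ equals its convex envelope there. A point $s>0$ is a contact point exactly when its tangent lies below $\phi_\lambda$. This means $\lambda\ge\Gamma(s)$, where

$$\Gamma(s)=\sup_{\tilde s}\frac{2[m(s)+\theta(s)(\tilde s-s)-m(\tilde s)]}{(\tilde s-s)^2}=\sup_{\tilde s}\left[-2\int_0^1(1-\zeta)\,K\big(s+\zeta(\tilde s-s)\big)\,d\zeta\right]. \tag{20}$$

The function $\Gamma$ is lower semicontinuous, being a supremum of continuous functions. It is positive, because $\theta(s)>0$ and $m(\tilde s)/\tilde s\to0$ at infinity.

Taking $\tilde s\to s$ gives $\Gamma(s_1)=\Gamma(s_2)=\lambda_0$. By analyticity, some point $s$ between $s_1$ and $s_2$ has $K(s)>-\lambda_0$. At such a point the quotient in (20) is continuous in $\tilde s\ge0$, is less than $\lambda_0$, and tends to zero at infinity. So $\Gamma(s)<\lambda_0$. It follows that $\Gamma$ attains its minimum $\lambda_1>0$ on $[s_1,s_2]$ at an interior point $s_m$.

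For $0<\lambda<\lambda_1$, there is no contact point in $[s_1,s_2]$. The envelope is then a straight line between two contact points $a_\lambda<s_1$ and $b_\lambda>s_2$. These exist because $0$ is a contact point and $\phi_\lambda$ grows quadratically. The contact set grows with $\lambda$, so these intervals are nested.

Letting $\lambda\uparrow\lambda_1$, we obtain a line which lies below $\phi_{\lambda_1}$ and meets it at points $a\le s_1$ and $b\ge s_2$. The point $s_m$ lies between them and is a contact point of $\phi_{\lambda_1}$. So the line meets $\phi_{\lambda_1}$ at $s_m$ as well.

*Step 3: choice of the cavity.* Completing the square, we can write this as

$$m(s)\ge m_R-\frac{\lambda_1}{2}(s_v-s)^2\qquad\text{for all } s\ge0, \tag{21}$$

for some constants $m_R$ and $s_v$, with equality at $a$, $s_m$ and $b$. Tangency at $b$ gives $\lambda_1(s_v-b)=\theta(b)>0$. Hence $b<s_v$ and $m(b)<m_R$. The constant $m_R$ thus defines a cavity radius $R$ which encloses all three horizons.

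Also $m(s_v)\ge m_R$, so $s_R\le s_v$. Choose $T$ so that $\omega=\sqrt{\lambda_1/2}$. Then (21) says that $G(s)\le\omega s_v$ on $[0,s_R]$, with equality at the three points. ∎

### 4.5 The threshold for prescription II

We now take prescription II with $\eta>0$ and $\alpha=0$. Here $h=Er_h$ and $1-h^2=\eta(E/E_p)^n$. Therefore $x=\ln h-n^{-1}\ln(1-h^2)+\text{const}$, which gives

$$c=\frac{2h^2}{n-(n-2)h^2},\qquad c'=c\,\sigma,\qquad \sigma=(1-c)\big[2+(n-2)c\big]. \tag{22}$$

As $x$ runs over the real line, $c$ increases from $0$ to $1$. So (C1) holds.

Equation (6) becomes $\nu=c\tau/[3(k+c)]$, where

$$\tau=k+2c-\sigma=k-2-(n-6)c+(n-2)c^2 .$$

Writing $\tau_c=d\tau/dc$ and using $\nu'=c\sigma\,d\nu/dc$, we get

$$\mathcal D\nu=\frac{c\,Y}{3(k+c)},\qquad Y=c\,\sigma\,\tau_c+\tau\left[2k+\frac{3k\sigma+c\tau}{3(k+c)}\right]. \tag{23}$$

Thus (C2) says that $Y\ge0$ wherever $0<c<1$ and $\tau>0$.

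**Result 6.** *For prescription II in $d=4$ and $d=5$, the criterion holds for every $n>0$. For $d\ge6$ there is a threshold $n_*(d)$ with*

$$3(d-2)\le n_*(d)<2(d-2)+2\sqrt{(d-1)(d-5)} \tag{24}$$

*such that the criterion holds exactly when $n\le n_*$. For every $n>n_*$, three distinct black holes coexist in equilibrium at some $q$, $R$ and $T$. Such a triple point still exists when the GUP factor (a) is included with sufficiently small $\alpha$.*

*Proof.* The sign of $Y$ is determined in Appendix B, which proves the statements about the criterion.

Let $n>n_*$, and let (C2) fail at $x_b$. As $x\to-\infty$, we have $h\propto e^x$ and $c\propto e^{2x}$. Hence $A_0\propto e^{(2-k)x}\to\infty$ for $k\ge3$. Since $A_0\to0$ as $x\to+\infty$, Result 5 applies. Here $T_G$ vanishes at $r_{rem}$, so all three minima are interior states with $T_{local}=T$.

The factor (a) lowers both $h$ and $c$, so it cannot raise $\sup_{x\ge x_b}A_0$. The other hypotheses of Result 5 are strict inequalities at the two fixed points $x_a$ and $x_b$. They persist for small $\alpha$. ∎

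Whenever the criterion holds, Result 4 excludes a triple point, so the threshold is exact. In six dimensions, (24) reads $12\le n_*<8+2\sqrt5<13$. For integer $n$, a triple point then exists if and only if $n\ge13$.

## 5 Brief Discussions and Conclusions

We have reduced the phase structure of a corrected charged black hole in a cavity to two inequalities which involve neither the charge nor the cavity radius. They are necessary and sufficient for the local heat capacity to have at most two sign changes.

For the model of [18] and three variants, the inequalities hold for all parameters. The two poles observed in [18] are present exactly when $R>R_c$. They mark the limits of metastability around a single first order transition, and they are never reached in equilibrium. An equilibrium divergence occurs only at $R=R_c$.

The same rainbow function can also produce a triple point, at fixed charge and without a cosmological constant. With prescription II this happens exactly for $d\ge6$ and $n>n_*(d)$. The threshold lies well above the customary values $n=1,2$, for which we have proved that no triple point occurs in any dimension.

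The corrected temperatures are phenomenological inputs, taken from the literature. Equilibrium here refers to the family (2) at fixed $q$ and $R$. We have not compared it with configurations in which matter carries the charge, such as the charged hot flat space of [11]. The untruncated temperature of [4] has $c\to+\infty$ at its endpoint and lies outside the regular class.

## Appendix

### A. Completion of the proof of Result 2

We showed in section 3 that both inequalities hold strictly at a point with $c>0$ if

**(i)** $c'\ge0$ and $c''\le0$.

They also hold strictly if

**(ii)** $c\ge\frac12$, $c'\ge-1$ and $c''\le1$.

Indeed, (ii) gives $\mathcal Dc\ge\frac14$, so $\nu<c$. Assume $\nu>0$. If $c'\ge0$, the right side of (11) is at least

$$c'(k+c)+2k\big[c(k+2c)-c'\big]-1\ \ge\ \tfrac32\,c(k+2c)-1>0 .$$

If $c'<0$, then $3\nu\ge c$, and the right side of (11) is at least

$$2kc(k+2c)-|c'|(3c-k)-1\ \ge\ 4c^2-c>0 .$$

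For (b) and (c), with $\epsilon=0$ and $\epsilon=1$ respectively,

$$y'=-\frac{y(1-\epsilon y+y^2)}{1-y^2},\qquad u_G=\frac{2y^2-\epsilon y}{1-y^2},\qquad -u_G'=\frac{y(1-\epsilon y+y^2)(4y-\epsilon-\epsilon y^2)}{(1-y^2)^3}.$$

Where $4y\ge\epsilon(1+y^2)$, the last expression is a product of non-negative increasing functions of $y$. Since $y'<0$, we get $u_G'\le0$ and $u_G''\ge0$. With (12), this gives (i). This covers (b), and it covers (c) for $y\ge2-\sqrt3$.

In the two remaining cases we claim that

$$u_G\le0,\qquad u_G'\le\min\left\{1,\ 2\left(\tfrac12-u_G\right)^2\right\},\qquad u_G''\ge-1. \tag{25}$$

For (d), we have $u_G=-v$ with $0\le v<2$. Then (25) follows from (13), since $v(2-v)\le\min(1,2v)$ and $|v''|\le4/(3\sqrt3)$.

For (c) with $y<2-\sqrt3<0.27$, we have $u_G<0$ and

$$1-y+y^2\le1-y^2,\qquad 0<1-4y+y^2\le(1-y^2)^2 .$$

These give $|y'|\le y$ and $0<u_G'\le y$. The factor $1-4y+y^2$ decreases with $y$, and the derivative of $y(1-y+y^2)$ is at most $1$. Hence

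$$\frac{du_G'}{dy}\le\frac{1+6y^2}{1-y^2}<2,$$

so $u_G''\ge-2y>-1$. This proves (25).

If $c\ge\frac12$, then (12) and (25) give (ii). If $c<\frac12$, then $u_R>\frac12-u_G\ge\frac12$. So $-u_R'\ge2u_R^2\ge u_G'$ and $u_R''\ge8u_R^3\ge1\ge-u_G''$, which gives (i).

### B. The sign of $Y$

By (23), $Y>0$ wherever $\tau>0$ and $\tau_c\ge0$. If $n\le6$, then $\tau_c=(6-n)(1-c)+(n+2)c>0$. If $n>6$ and $k\le2$, then $\tau$ is convex and $\tau(0)\le0$, so $\tau>0$ implies $\tau_c>0$. In these cases (C2) holds.

Now let $k\ge3$ and $n>6$. We write

$$\tau=\tau_0+(n-2)(c-c_0)^2,\qquad c_0=\frac{n-6}{2(n-2)}<\frac12,\qquad \tau_0=k-2-(n-2)c_0^2 .$$

We have $\tau_0>0$ exactly when $n<n_1=2(k+1)+2\sqrt{k^2-4}$. This is the upper bound in (24).

*Failure for large $n$.* For $n\ge n_1$, the function $\tau$ has a first zero $c_1\in(0,c_0]$. As $c\uparrow c_1$ we have $\tau_c/\tau\to-\infty$, so $Y<0$ at points where $\tau>0$. Thus (C2) fails. By continuity it also fails for $n$ slightly below $n_1$.

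*Monotonicity in $n$.* For $6<n<n_1$, we have $\tau>0$ everywhere. Suppose that $Y\le0$ at some $c$. Then $\tau_c<0$ and $c<\frac12$. Increase $n$ at this fixed $c$. Then $\sigma$ increases and $\tau_c$ decreases, so the first term of $Y$ decreases. The second term depends on $n$ only through $\sigma$, with $\tau=k+2c-\sigma$. Its derivative with respect to $\sigma$ is less than $-2k+k\tau/(k+c)$, which is negative. So $Y$ becomes and stays negative.

The values of $n$ for which (C2) fails therefore form a half-line $(n_*,\infty)$ with $n_*<n_1$. Explicitly, $n_*$ is the least $n$ for which $Y$ has a zero in $0<c<1$.

*The lower bound.* Take $n=3(k+1)$ and put $\gamma=n-2=3k+1$. Then

$$\gamma c_0^2=\frac{9(k-1)^2}{4\gamma},\qquad \tau_0=\frac{3k^2-2k-17}{4\gamma}\ \ge\ \frac{\gamma c_0^2}{9}\quad\text{for } k\ge3 .$$

Only $c<c_0$ needs to be checked. There $\sigma<k+1$, so

$$\frac{2k}{\sigma}+\frac{k}{k+c}>\frac32+\frac67>\frac73 .$$

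With $\delta=c_0-c$, equation (23) gives

$$\frac Y\sigma>\frac73\left(\tau_0+\gamma\delta^2\right)-2\gamma\delta(c_0-\delta)\ \ge\ \frac73\tau_0-\frac3{13}\gamma c_0^2\ \ge\ \left(\frac7{27}-\frac3{13}\right)\gamma c_0^2>0,$$

where the middle step minimizes the quadratic in $\delta$. Hence $n_*\ge3(k+1)=3(d-2)$.
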